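\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\mathfrak S_3}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\title{A short proof of Pirutka's formula\\ for cubic surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Pirutka's formula for the relative unramified cohomology group $H^2_{nr,\pi}$ of a cubic surface bundle $\pi:X\to S$ over a rational surface. Riemann--Roch and a computation modulo $3$ with the $27$ lines replace the classification of minimal rational surfaces, and no normal forms of Brauer classes are needed. We also treat a configuration that the original proof leaves out, where three planes in a fibre are permuted by the full symmetric group. An example shows that the formula then needs one more condition.
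\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. A variety over $k$ is {\it stably rational} if its product with some projective space is birational to a projective space. The specialization method \cite{V,CTP,Sch} disproves stable rationality by degenerating to a {\it reference} variety with a suitable nonzero unramified cohomology class.

Many reference varieties are fibrations, and their unramified classes come from the base, as in the work of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. Over a rational surface there are complete formulas for conic bundles, quadric surface bundles and involution surface bundles (see \cite{P18,KT}). For a fibration $\pi:X\to S$, Pirutka \cite{P} introduced a subgroup $H^i_{nr,\pi}$ of the unramified cohomology, and proved that $X$ is a reference variety if this subgroup is nonzero and the generic fibre is smooth. Li \cite{Li} has since applied this to del Pezzo fibrations of degree $2$.

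The main result of \cite{P}, Theorem 4.6, computes $H^2_{nr,\pi}(k(X)/k,\Z/3)$ for cubic surface bundles. Besides general facts on residues, its proof quotes three results:
\begin{enumerate}
\item the description by Colliot-Th\'el\`ene, Karpenko and Merkurjev of the Brauer classes split by a geometrically rational surface \cite[Proposition 5.3]{CTKM}, which rests on the birational classification of these surfaces;
\item the analysis of degenerate fibres by Auel, B\"ohning and Pirutka \cite[Lemma 8, Theorem 9]{ABP};
\item Saltman's local normal forms for Brauer classes \cite[Theorem 2.1]{Sa}.
\end{enumerate}

The proof given here quotes none of them. The main simplification concerns the first. If a cubic surface splits a Brauer class of order $3$, then it carries an invariant divisor class $D$ with $\chi(D)\equiv\chi(-D)\equiv 0 \pmod 3$. Sorting the $27$ lines by their intersection with $D$ modulo $3$ exhibits six skew lines, and these contract to the required Severi--Brauer surface. What we need from the second result is proved in a few lines, by the same idea as in \cite{ABP}. The third result, and the case analysis that goes with it, is replaced by one observation: at each point of $S$ the relevant classes form a group of order at most $3$. The global framework, which is the Artin--Mumford sequence, is that of \cite{P}.

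One point in the statement needs care. The formula involves the divisor $C$ over which the fibres are three planes permuted cyclically by Galois. The proof in \cite{P} uses that no further curve with three conjugate planes passes through a crossing point of $C$. In that situation we obtain exactly the formula of \cite{P}. However, a curve with Galois group $\Sym$ can pass through such a point and have a cyclic branch there, and then the formula can fail. Theorem \ref{formula} covers this case too, by means of a third condition, and Proposition \ref{example} shows that this condition cannot be omitted.

Section \ref{ssetting} fixes the setting, section \ref{sff} treats a single cubic surface, and section \ref{sf} contains the local computations, the formula and the example.

\subsubsection*{Notations and standard facts.}

All fields contain $k$, and $\zeta\in k$ is a primitive cube root of unity.

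\paragraph{Galois cohomology.} We write $H^i(F)$ for $H^i(F,\Z/3)$, so that $H^1(F)=F^*/F^{*3}$ and $H^2(F)=(\Br F)[3]$. A Severi--Brauer surface $V/F$ has a class $[V]\in H^2(F)$, which is zero exactly when $V$ is split. By Amitsur's theorem \cite[Theorem 5.4.1]{GS}, this class generates the kernel of $\Br F\to\Br F(V)$.

\paragraph{Residues.} A discrete valuation $v$ on $F$, trivial on $k$ and with residue field $\kappa$, gives a residue map $\partial:H^2(F)\to H^1(\kappa)$. It sends a symbol $(a,b)$ to the class of $a^{v(b)}/b^{v(a)}$. It vanishes on classes coming from a subfield of the valuation ring. Under an extension of valuations with ramification index $e$, a residue is replaced by the image of its $e$-th power. See \cite[\S1.4]{CTS}.

\paragraph{Surfaces.} Let $S$ be a smooth projective rational surface over $k$ with function field $K$. For a closed point $P$ and an irreducible curve $\Gamma\subset S$, the map $\partial_P:H^1(\kappa(\Gamma))\to\Z/3$ is the sum of the valuations at the places of $\Gamma$ above $P$. The sequence
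\begin{equation}\label{AM}
0\to H^2(K)\to\bigoplus_{x\in S^{(1)}}H^1(\kappa(x))\to\bigoplus_{P\in S^{(2)}}\Z/3
\end{equation}
is exact \cite[Theorem 1]{AM}.

For $x\in S$ of positive codimension, put $A_x=\widehat{\mathcal O}_{S,x}$ and let $K_x$ be its fraction field. The image of $\alpha\in H^2(K)$ in $H^2(K_x)$ is denoted by $\alpha_x$. We use two general facts.
\begin{itemize}
\item[(P)] A class in $H^2(K_x)$ is determined by its residues at the height one primes of $A_x$. This is purity in dimension at most $2$ (\cite{AG}, \cite[\S3.7]{CTS}), combined with $\Br A_x=\Br\kappa(x)=0$.
\item[(R)] Let $P$ be a closed point. For a height one prime $\p\subset A_P$ one has $\kappa(\p)\simeq k((t))$, and the valuation identifies $H^1(\kappa(\p))$ with $\Z/3$. With these identifications, the residues of any class in $H^2(K_P)$ add up to zero \cite[\S1]{Ka}.
\end{itemize}
By flatness, a height one prime of $A_P$ lies over the generic point of $S$ or over the generic point of a curve. In the second case we call it a {\it branch} of that curve.

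\section{The setting}\label{ssetting}

\subsection{Cubic surface bundles}

As in \cite{ABP,P}, a {\it cubic surface bundle} $\pi:X\to S$ is a flat family of cubic surfaces in the projectivization of a rank $4$ vector bundle on $S$, with smooth generic fibre $X_K$. Thus over each local ring of $S$ it is defined by a cubic form with nonzero reduction. The surface $X_K$ is {\it minimal} if it has no nonempty Galois-stable set of pairwise disjoint lines.

\begin{defi}
Let $\Gamma\subset S$ be an irreducible curve whose generic fibre is geometrically a union of three planes, permuted transitively by the absolute Galois group of $\kappa(\Gamma)$. We say that $\Gamma$ is {\it of type $\Z/3$} or {\it of type $\Sym$} according to the permutation group so obtained.
\end{defi}

These curves are components of the discriminant divisor. Let $C_1,\dots,C_n$ be the curves of type $\Z/3$, let $x_i$ be the generic point of $C_i$, and put $C=\bigcup C_i$. Choose $\gamma_i\in H^1(\kappa(C_i))$ such that $\kappa(C_i)(\sqrt[3]{\gamma_i})$ is the field of definition of the planes. This class is nontrivial and unique up to inversion.

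\subsection{Relative unramified cohomology}

For a smooth cubic surface $Y$ over a field $F$, put
$$N(Y)=\Ker[H^2(F)\to H^2(F(Y))],$$
and write $N_x=N(X_{K_x})$.

\begin{defi}[{\cite[Definition 2.1]{P}}]
The group $H^2_{nr,\pi}(k(X)/k,\Z/3)$ is the image in $H^2(k(X))$ of
$$\{\alpha\in H^2(K)\ :\ \alpha_x\in N_x\text{ for all $x\in S$ of positive codimension}\}.$$
\end{defi}

\section{Brauer classes split by a cubic surface}\label{sff}

Let $Y$ be a smooth cubic surface over a field $F$. Let $\bar Y$ be its base change to an algebraic closure, and let $h=-K_{\bar Y}$ be the hyperplane class.

The first lemma is a form of the known fact that the Euler characteristic of an invariant line bundle annihilates its obstruction to descent (see \cite[Proposition 2.7]{DS} for the equivariant version).

\begin{lemma}\label{chi}
If $N(Y)\neq0$, there is a Galois-invariant divisor class $D$ on $\bar Y$ such that
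\begin{equation}\label{cong}
D\cdot h\equiv0,\qquad D^2\equiv1\pmod 3.
\end{equation}
\end{lemma}

\begin{proof}
Represent a nonzero $\beta\in N(Y)$ by a cocycle $c_{\sigma,\tau}\in E^*$, where $E/F$ is a finite Galois extension with group $G$. Since $H^2(G,E(Y)^*)$ injects into $\Br F(Y)$, there are $f_\sigma\in E(Y)^*$ with
$$f_\sigma\,\sigma(f_\tau)=c_{\sigma,\tau}f_{\sigma\tau}.$$
Then $\sigma\mapsto\dv f_\sigma$ is a $1$-cocycle with values in the permutation module $\mathrm{Div}\,Y_E$, whose $H^1$ vanishes. So $\dv f_\sigma=\sigma D-D$ for some divisor $D$. In particular the class of $D$ is invariant.

The maps $T_\sigma:g\mapsto f_\sigma\,\sigma(g)$ induce $\sigma$-semilinear bijections of each space $H^i(Y_E,\mathcal O(D))$, and $T_\sigma T_\tau=c_{\sigma,\tau}T_{\sigma\tau}$. Taking determinants in a fixed basis shows that $c^{\,h^i(D)}$ is a coboundary. Hence $\chi(D)\beta=0$. The same argument with $c^{-1}$, $f_\sigma^{-1}$ and $-D$ gives $\chi(-D)\beta=0$. By Riemann--Roch, $3$ therefore divides both integers
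$$\chi(\pm D)=1+\tfrac12(D^2\pm D\cdot h).$$
Their difference and their sum give (\ref{cong}).
\end{proof}

The next lemma reflects the classical reduction of the root system $E_6$ modulo $3$ (see \cite[VI, \S4, Exercise 2]{Bou}). We check it directly.

\begin{lemma}\label{six}
If $D$ satisfies {\rm(\ref{cong})}, then for some $c\in\Z/3$ the lines $L\subset\bar Y$ with $D\cdot L\equiv c\pmod 3$ are six in number and pairwise disjoint.
\end{lemma}

\begin{proof}
View $\bar Y$ as a blow-up of $\PP^2$ in six points, with the usual basis $\ell,e_1,\dots,e_6$ of its Picard group. The $27$ lines are $e_i$, $\ell_{ij}=\ell-e_i-e_j$ and $q_i=2\ell-\sum_{j\neq i}e_j$ \cite[V.4.9]{H}. Write $D=d\ell-\sum b_ie_i$ and compute in $\Z/3$. Then (\ref{cong}) reads
$$\textstyle\sum b_i=0,\qquad d^2=1+r,$$
where $r$ is the number of nonzero $b_i$. Moreover
$$D\cdot e_i=b_i,\qquad D\cdot\ell_{ij}=d-b_i-b_j,\qquad D\cdot q_i=b_i-d.$$

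Neither the hypothesis nor the conclusion changes if $D$ is replaced by $-D$ or by $D+h$. The latter adds $1$ to every $b_i$, so we may assume $r\leq4$. As $2$ is not a square modulo $3$, we have $r\in\{0,2,3\}$. Up to sign and renumbering, this leaves the following cases.
$$
\begin{array}{c|c|c|l}
d&(b_1,\dots,b_6)&c&\text{lines with }D\cdot L=c\\ \hline
\pm1&(0,0,0,0,0,0)&0&e_1,\ e_2,\ e_3,\ e_4,\ e_5,\ e_6\\
0&(1,-1,0,0,0,0)&1&e_1,\ q_1,\ \ell_{23},\ \ell_{24},\ \ell_{25},\ \ell_{26}\\
1&(1,1,1,0,0,0)&1&e_1,\ e_2,\ e_3,\ \ell_{45},\ \ell_{46},\ \ell_{56}\\
-1&(1,1,1,0,0,0)&0&e_4,\ e_5,\ e_6,\ \ell_{12},\ \ell_{13},\ \ell_{23}
\end{array}
$$
In each row the six lines are pairwise disjoint.
\end{proof}

We recover the part of \cite[Proposition 5.3]{CTKM} that is used in \cite{P}.

\begin{prop}\label{kernel}
One has $N(Y)\neq0$ if and only if there is a birational morphism from $Y$ to a non-split Severi--Brauer surface $Y'$. In that case $[Y']$ generates $N(Y)$. In particular, $N(Y)=0$ if $Y$ is minimal.
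\end{prop}

\begin{proof}
If $Y$ is birational to a Severi--Brauer surface $Y'$, then $[Y']$ generates $N(Y)$ by Amitsur's theorem. Conversely, assume $N(Y)\neq0$ and take $D$ as in Lemma \ref{chi}. Since $D$ is invariant, the six lines of Lemma \ref{six} form a Galois-stable set, so they can be contracted over $F$. The contraction is geometrically $\PP^2$ \cite[V.4.10]{H}, hence is a Severi--Brauer surface. It is non-split because its class generates $N(Y)$.
\end{proof}

\section{Local groups and the formula}\label{sf}

\subsection{Discrete valuation rings}

The following lemma is a version of \cite[Lemma 8, Theorem 9]{ABP}.

\begin{lemma}\label{dvr}
Let $R\supset k$ be a discrete valuation ring with residue field $\kappa$. Let $\mathcal Y\subset\PP^3_R$ be a flat family of cubic surfaces with smooth generic fibre $Y$ and reduced special fibre $Y_0$. Suppose that $\beta\in N(Y)$ has a nontrivial residue $\gamma$, and put $\kappa'=\kappa(\sqrt[3]\gamma)$. Then $Y_{0,\kappa'}$ is a union of three planes, permuted transitively by $\Gal(\kappa'/\kappa)$.
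\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $Y_0$. Since $Y_0$ is reduced, the local ring of $\mathcal Y$ at the generic point of $Z$ is a discrete valuation ring with the same uniformizer as $R$. The class $\beta$ vanishes in its fraction field, so $\gamma$ is a cube in $\kappa(Z)$. Hence $Z_{\kappa'}$ has three components, permuted transitively by $\Gal(\kappa'/\kappa)$. As $\deg Z\leq3$, they are planes and $Z=Y_0$.
\end{proof}

\subsection{Groups of order at most $3$}

Assume that the fibres of $\pi$ over codimension $1$ points are reduced and that $C$ has simple normal crossings. For $x\in S$ of positive codimension, define a subgroup $B_x\subset H^2(K_x)$ as follows:
\begin{itemize}
\item if $x=x_i$, it consists of the classes whose residue is a power of $\gamma_i$;
\item if $x$ is any other point of codimension $1$, it is zero;
\item if $x$ is closed, it consists of the classes unramified outside the branches of $C$.
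\end{itemize}

\begin{lemma}\label{local}
Each group $B_x$ has order at most $3$. If $x$ has codimension $1$, then $N_x\subset B_x$. If $x$ is closed, then an element of $N_x$ lies in $B_x$ if and only if it is unramified along the branches of the curves of type $\Sym$.
\end{lemma}

\begin{proof}
In codimension $1$ the bound follows from (P), and the inclusion from (P), Lemma \ref{dvr} and Kummer theory.

At a closed point $x$ the divisor $C$ has at most two branches. By (P) and (R), the group $B_x$ embeds in $\{(j,-j)\}\subset(\Z/3)^2$. Finally, let $\beta\in N_x$ be ramified at a height one prime $\p$, lying over $y\in S$. The fibre over $\p$ is a base change of $X_y$, so it is reduced, the characteristic being zero. Apply Lemma \ref{dvr} to $(A_x)_\p$. The Galois group of $\kappa(\p)$, and a fortiori that of $\kappa(y)$, permutes transitively three planes whose union is the geometric fibre. So $\p$ is a branch of $C$ or of a curve of type $\Sym$.
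\end{proof}

\subsection{The formula}

\begin{thm}\label{formula}
Let $k$ be algebraically closed of characteristic zero, and let $\pi:X\to S$ be a cubic surface bundle over a smooth projective rational surface over $k$. Suppose that $X_K$ is minimal, that the fibres over codimension $1$ points are reduced, and that $C=\bigcup_{i=1}^nC_i$ has simple normal crossings. Then taking residues identifies $H^2_{nr,\pi}(k(X)/k,\Z/3)$ with the group of vectors $\underline a\in(\Z/3)^n$ such that:
\begin{itemize}
\item[(i)] if $a_i\neq0$, then $X_{K_{x_i}}$ has a birational morphism to a non-split Severi--Brauer surface;
\item[(ii)] for every closed point $P$ one has $\sum_i\partial_P(\gamma_i^{a_i})=0$, and if this sum has a nonzero term, then $X_{K_P}$ has a birational morphism to a non-split Severi--Brauer surface $X'_P$;
\item[(iii)] the classes $[X'_P]$ in {\rm(ii)} are unramified along the branches of the curves of type $\Sym$.
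\end{itemize}
In particular, if no curve of type $\Sym$ passes through a crossing point of $C$, the group is described by {\rm(i)} and {\rm(ii)} alone.
\end{thm}

\begin{proof}
By Proposition \ref{kernel}, the map $H^2(K)\to H^2(k(X))$ is injective. So we must find the classes $\alpha\in H^2(K)$ with $\alpha_x\in N_x$ for all $x$ of positive codimension. By Lemma \ref{local}, such a class has residues of the form $\gamma_i^{a_i}$ along the curves $C_i$, and no other residues. By (\ref{AM}), the classes with residues of this form correspond bijectively to the vectors $\underline a$ for which the sums in (ii) vanish.

Fix such a class $\alpha$. Then $\alpha_x\in B_x$ for every $x$. At a closed point $P\in C_i$, the residue of $\alpha_P$ along the branch of $C_i$ is $\partial_P(\gamma_i^{a_i})$. So by (P), the class $\alpha_x$ is nonzero exactly when $x=x_i$ with $a_i\neq0$, or when $x$ is a closed point at which the sum in (ii) has a nonzero term. The other points impose no condition.

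If $\alpha_x\neq0$, it generates the group $B_x$ of order $3$, and therefore
$$\alpha_x\in N_x\iff N_x\cap B_x\neq0.$$
By Proposition \ref{kernel} and Lemma \ref{local}, the right-hand side is condition (i) when $x=x_i$. When $x=P$ is closed, it says that $X'_P$ exists and satisfies (iii).

For the last assertion, note that a vanishing sum with a nonzero term has two nonzero terms, so that $P$ is a crossing point of $C$.
\end{proof}

\begin{rema}\label{compare}
Conditions (i) and (ii) are those of \cite[Theorem 4.6]{P}, where the sums in (ii) are written as one element of $\bigoplus_P\Z/3$. The words ``permuted cyclically'' in that statement can be read in two ways.

If they cover all transitive actions, then the normal crossings hypothesis applies to the curves of both types together. No curve of type $\Sym$ then passes through a crossing point of $C$, and Theorem \ref{formula} is the statement of \cite{P}, with coefficient zero on the curves of type $\Sym$.

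If they mean type $\Z/3$ only, as in \cite[\S2.1]{P}, then the hypotheses of \cite[Theorem 4.6]{P} are exactly ours. In this reading (iii) must be added to the conclusion, as we now show.
\end{rema}

\subsection{An example where (iii) is needed}

This subsection is not used in the proof above. We modify the example of \cite[Proposition 3.3]{P}. On $S=\PP^2_{[x:y:z]}$ put
$$m=x+y+z,\qquad a=xz^2,\qquad b=y(yz-x^2),\qquad g=m^3+xyz,$$
$$\varphi(t,u)=m^3t^3+xyz\,t^2u+a\,u^3.$$
Consider the $\PP^3$-bundle over $S$ whose fibre coordinates $t,u,v,w$ have weights $0,0,0,-2$ with respect to $x,y,z$. Let $X$ be the hypersurface
$$\varphi(t,u)+b\,(v^3+ag\,w^3)=0.$$

\begin{prop}\label{example}
The bundle $X\to\PP^2$ satisfies the hypotheses of Theorem \ref{formula}, and $C$ is the triangle $xyz=0$. The vectors satisfying {\rm(i)} and {\rm(ii)} form a group of order $3$, but $H^2_{nr,\pi}(k(X)/k,\Z/3)=0$.
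\end{prop}

\begin{proof}
{\it The fibres.} The forms $a$ and $b$ vanish together only at the vertices of the triangle, where $m\neq0$. So $X$ is flat over $S$. The discriminant of $\varphi$ is
$$\delta=-x^2z^4(4x^2y^3z+27m^6).$$
The equation of $X_K$ is thus a sum of two separable binary cubics in disjoint variables, and $X_K$ is smooth.

Where $ab\neq0$, the form $\varphi$ is not a cube, since it involves $t^2u$ but not $tu^2$. So $\varphi+bv^3$ is absolutely irreducible there, and the fibres are geometrically integral. Over the lines $x=0$, $y=0$, $z=0$ the fibres are defined by
$$m^3t^3+y^2z\,v^3,\qquad m^3t^3+xz^2u^3,\qquad m^3t^3-x^2y\,v^3.$$
These lines are of type $\Z/3$, with $\gamma_1=z/y$, $\gamma_2=x/z$, $\gamma_3=y/x$.

The remaining curve is the conic $Q:yz=x^2$, over which the fibre is $\varphi=0$. Parametrize $Q$ by $[x:x^2:1]$. Then $\varphi=m^3t^3+x^3t^2u+xu^3$ is irreducible by Eisenstein's criterion at $x=0$, and $\delta=-x^2(4x^8+27m^6)$ with $m=1+x+x^2$. Suppose that $4x^8+27m^6=q^2$ in $k[x]$. The polynomials $q\pm\sqrt{27}\,m^3$ have product $4x^8$ and do not both vanish at $0$, so their degrees are $0$ and $8$. This is impossible, since their difference has degree $6$. Hence $Q$ is of type $\Sym$, and $C$ is the triangle.

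{\it Minimality} (compare \cite[Proposition 3.6]{Br}). The curve $g=0$ is a smooth cubic. On it $\delta=-x^4y^2z^5(4y+27z)$, so $ab\delta$ is nonzero at its generic point. Complete $K$ at this point and extend the residue field to its algebraic closure, obtaining a field $F=\bar\kappa((g))$. The substitution $w'=g^{1/3}w$ turns $X_F$ into a surface with smooth reduction, whose lines are all defined over $F$. So some Galois element acts on the lines of $X_K$ as the automorphism $\tau:w\mapsto\zeta w$.

A line $L$ is not contained in the smooth plane section $w=0$. It meets this plane at a fixed point of $\tau$, and it misses the only fixed point outside the plane, $[0:0:0:1]\notin X_K$. Thus $L$ and $\tau L$ are distinct and meet. Hence $X_K$ is minimal.

{\it The local kernels.} Let $p$ be a vertex of the triangle or the generic point of a side. Dehomogenize by $m=1$ and put $\beta=(a,b)$. The residues of $\beta$ along the three sides are $\gamma_1^{-1},\gamma_2,\gamma_3$. Each has valuation $\pm1$ at the two vertices on its side, so $\beta_p\neq0$. In particular $a$ is not a cube in $K_p$.

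Let $E=K_p(\theta)$ with $\theta^3=a$. The integral closure $A'$ of $A_p$ in $E$ is a complete local ring. Its maximal ideal contains $\varepsilon=xyz/\theta$, because $\varepsilon^3=x^2y^3z$. By Hensel's lemma the polynomial
$$\varphi(\theta T,1)=a\,(T^3+\varepsilon T^2+1)$$
has a root $\rho\in A'$ congruent to $-1$. The conjugates of $\rho$ are also congruent to $-1$, so $\theta\rho$ is not Galois-invariant. Hence $\varphi$ is the norm of $t-\theta\rho u$ from $E$ to $K_p$. Also $g=1+xyz$ is a cube in $A_p$, so $v^3+agw^3$ is the norm of $v+\theta g^{1/3}w$. As in \cite[Example 3.2]{P}, the equation of $X$ now shows that $b$ is a norm from $E(X_K)$ to $K_p(X_K)$. So $\beta_p$ is a nonzero element of $N_p$.

{\it Conclusion.} The sums in (ii) vanish exactly for the multiples of $(1,1,1)$, and nonzero terms occur only at the vertices. By Proposition \ref{kernel}, these three vectors satisfy (i) and (ii). At $P=[0:0:1]$ we have $[X'_P]=\pm\beta_P$. The residue of $\beta$ along $Q$ is $a$, which has valuation $1$ at $P$. So $\beta_P$ is ramified along the branch of $Q$, and (iii) fails for $\pm(1,1,1)$.
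\end{proof}

\end{document}
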